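\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{babel}

\begin{document}

\title{Exact Quantum Gravity Corrections to Neutrino Mass Square Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A flavor blind Planck scale operator adds the same amount $\mu=v^{2}/M_{pl}$ to every element of the neutrino mass matrix. Its effect depends on five unknown phases, and has been estimated to first order in $\mu$ or at sample phases. We treat it to all orders. For any mixing matrix and any $\mu$, a mass spectrum can be reached if and only if an explicit polynomial of degree six is non-negative. Under conditions met at the Planck scale, we prove that the extremes of every mass square difference over three of the phases occur among eight choices of signs. This gives a closed form window for $\Delta'_{21}$, valid for all five phases. The window is optimal for $\theta_{13}=0$, $\theta_{23}=45^{\circ}$, and is reached to within $2\%$ for the measured mixing. For a common mass of 2 eV, both $\Delta_{21}$ and $\Delta_{31}$ can change by $\pm3.0\times10^{-5}\,\mathrm{eV}^{2}$ and no more. We also find the exact strength needed to generate the whole solar splitting, and show that no strength generates the whole atmospheric splitting.
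\end{abstract}

\section{Introduction}

Both neutrino mass square differences are now measured to one percent or better \cite{nufit}, so small corrections to the mass matrix have to be controlled. One such correction is the dimension-5 operator \cite{weinberg} expected from quantum gravity \cite{planck}. Vissani, Narayan and Berezinsky treated it as a first order perturbation of a GUT scale mass matrix \cite{vnb}. Their method was applied to bimaximal mixing in \cite{kns}, where the rank one form of the perturbation is used. It was applied to tri-bimaximal mixing in \cite{dgr}, where the role of the charged lepton phases is stressed and one special case is solved exactly. For a common mass of 2 eV, Koranga \cite{source} reported $\Delta'_{21}=\Delta_{21}\pm(1.0+0.5)\times10^{-5}\,\mathrm{eV}^{2}$ and a negligible change of $\Delta_{31}$. Recent studies use the first order formula \cite{kn}, or diagonalize numerically at fixed phases \cite{kv}, which gives benchmarks but not bounds.

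Matrix theory supplies inequalities for the singular values of a sum whose terms have arbitrary relative orientation \cite{mirsky,horn}. Here the mixing angles are fixed and only phases are free. In this letter we determine the reachable spectra under that restriction, to all orders in $\mu$. To our knowledge this has not been done before. Section 2 contains the derivations. Section 3 evaluates the formulas for the inputs of \cite{source} and for present data, and Section 4 gives the conclusions.

\section{Neutrino Mass Square Difference by Exact Approach}

We use the framework of \cite{vnb,source}. GUT scale dynamics gives the mass matrix $\mathbf{M}=U^{*}DU^{\dagger}$ in the flavor basis, with $D=\mathrm{diag}(M_{1},M_{2},M_{3})$, $M_{i}\ge0$, and
\begin{equation}
U=\mathrm{diag}(e^{if_{1}},e^{if_{2}},e^{if_{3}})\;V(\theta_{12},\theta_{13},\theta_{23},\delta)\;\mathrm{diag}(e^{ia_{1}},e^{ia_{2}},1),
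\end{equation}
where $V$ has the standard parametrization. Gravity couples the lepton and Higgs doublets through $\lambda_{\alpha\beta}(\psi_{\alpha}\phi)(\psi_{\beta}\phi)/M_{pl}$, with all $\lambda_{\alpha\beta}=1$. For $v=174$ GeV the full mass matrix is
\begin{equation}
\mathbf{M}'=\mathbf{M}+\mu\lambda,\qquad\mu=\frac{v^{2}}{M_{pl}}=2.5\times10^{-6}\ \mathrm{eV}.
\end{equation}
In this section $\mu>0$ is arbitrary unless a restriction is stated. The new masses $M'_{i}$, labelled in the same order of size as the $M_{i}$, are the singular values of
\begin{equation}
N=U^{T}\mathbf{M}'U=D+uu^{T},\qquad u_{i}=\sqrt{\mu}\sum_{\alpha}U_{\alpha i}.
\end{equation}
We write $x_{i}=M_{i}^{2}$, $y_{i}=M_{i}'^{2}$, $\Delta_{ij}=x_{i}-x_{j}$, $\Delta'_{ij}=y_{i}-y_{j}$, and
\begin{equation}
z_{i}=u_{i}^{2},\qquad r_{i}=|z_{i}|,\qquad\varepsilon=r_{1}+r_{2}+r_{3}=3\mu.
\end{equation}
The masses depend on $u$ only through the $z_{i}$. The weights $r_{i}$ are fixed by $V$ and the two differences of the $f_{\alpha}$. The other three phases, namely $a_{1}$, $a_{2}$ and a common shift of the $f_{\alpha}$, give the $z_{i}$ arbitrary and independent arguments.

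Since $\mathbf{M}=\mathbf{M}'-\mu\lambda$, and the minus sign is absorbed by $u\to iu$, every statement below also holds with primed and unprimed quantities exchanged. Measured masses and mixing may therefore be used as the input.

Mirsky's theorem \cite{mirsky} states that the ordered singular values of two square matrices obey $\sum_{i}|s_{i}(X)-s_{i}(Y)|\le\sum_{i}s_{i}(X-Y)$. It gives the mixing independent bounds
\begin{equation}
\sum_{i}|M'_{i}-M_{i}|\le\varepsilon,\qquad|\Delta'_{ij}-\Delta_{ij}|\le2\varepsilon\max(M_{i},M_{j})+\varepsilon^{2}.\label{mirsky}
\end{equation}

\paragraph{The reachable spectra.}

Define
\[
P(x)=\prod_{i}(x-x_{i}),\qquad F(x)=\prod_{i}(x-y_{i}),\qquad P_{i}(x)=\prod_{j\ne i}(x-x_{j}),
\]
\begin{equation}
A(x)=P(x)-\sum_{i}M_{i}z_{i}P_{i}(x),\qquad B(x)=\sum_{i}r_{i}P_{i}(x).
\end{equation}
For real $\omega$ and $x=\omega^{2}$, $F(x)$ is the determinant of the $6\times6$ matrix
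\[
\begin{pmatrix}\omega&-N\\-N^{*}&\omega\end{pmatrix}=\begin{pmatrix}\omega&-D\\-D&\omega\end{pmatrix}-\begin{pmatrix}u&0\\0&u^{*}\end{pmatrix}\begin{pmatrix}0&u^{T}\\u^{\dagger}&0\end{pmatrix}\equiv K-XY.
\]
We have $\det K=P(x)$. The diagonal blocks of $K^{-1}$ are $\omega(x-D^{2})^{-1}$, and its off-diagonal blocks are $D(x-D^{2})^{-1}$. Hence
\[
1-YK^{-1}X=\frac{1}{P}\begin{pmatrix}A&-\omega B\\-\omega B&A^{*}\end{pmatrix}.
\]
From $\det(K-XY)=\det K\,\det(1-YK^{-1}X)$ we obtain
\begin{equation}
P(x)F(x)+xB(x)^{2}=|A(x)|^{2}.\label{identity}
\end{equation}
Both sides are polynomials, so this holds for all real $x$. The left side involves only the two spectra and the weights, and it must be non-negative.

Conversely, let the $M_{i}$ be distinct, and let $y_{1},y_{2},y_{3}$ be real numbers for which $Q=PF+xB^{2}$ is non-negative on the real line. The polynomial $Q$ is monic of degree six. Its real roots have even multiplicity and the others come in conjugate pairs. So $Q=|A_{0}|^{2}$ for a monic complex cubic $A_{0}$. At $x=x_{i}$ this gives $|A_{0}(x_{i})|=M_{i}r_{i}|P_{i}(x_{i})|$. The numbers
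\begin{equation}
z_{i}=-\frac{A_{0}(x_{i})}{M_{i}P_{i}(x_{i})}\label{phases}
\end{equation}
therefore have the required moduli $r_{i}$. (If $M_{i}=0$, then $A_{0}(x_{i})=0$ and we take $z_{i}=r_{i}$.) With this choice the monic cubics $A$ and $A_{0}$ agree at three points, so they are equal. By eq.~(\ref{identity}), the squared masses of $N$ are the given $y_{i}$. We have proved the following.

\medskip
\noindent\textbf{Result 1.} \emph{Let the $M_{i}$ be distinct, and fix $\mu$, $V$ and the differences of the $f_{\alpha}$. The squared masses $y_{1},y_{2},y_{3}$ are reached for some value of the other three phases if and only if}
\begin{equation}
Q(x)=\prod_{i}(x-x_{i})(x-y_{i})+x\Big[\sum_{i}r_{i}\prod_{j\ne i}(x-x_{j})\Big]^{2}\ge0\label{criterion}
\end{equation}
\emph{for all real $x$. The phases are then given by eq.~(\ref{phases}).}
\medskip

The same proof works for any number of flavors and any symmetric perturbation of rank one.

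\paragraph{The extreme phases.}

Let $\Gamma=\min_{i\ne j}|\Delta_{ij}|$. We now assume
\begin{equation}
\Gamma\ge5\varepsilon M_{\max},\qquad M_{\min}\ge3\varepsilon.\label{hyp}
\end{equation}
At the Planck scale this covers the measured splittings with any lightest mass between $2.3\times10^{-5}$ eV and $1.9$ eV. It also covers the inputs of \cite{source}. It implies $|M_{i}-M_{j}|\ge5\varepsilon/2$, so by eq.~(\ref{mirsky}) the new masses are distinct.

Fix the weights, at first with all $r_{i}>0$. Let $y=(y_{1},y_{2},y_{3})$ be an extreme point of the convex hull of the reachable set. That set is compact, so $y$ is itself reached by some $z_{i}$. We show that the corresponding cubic $A$ has only real roots.

Consider any real root $\xi$ of $A$. It differs from the $x_{i}$, because $A(x_{i})\ne0$, and it satisfies
\begin{equation}
1=\sum_{i}\frac{M_{i}z_{i}}{\xi-x_{i}}\le\sum_{i}\frac{M_{i}r_{i}}{|\xi-x_{i}|}.\label{root}
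\end{equation}
Hence $\ell\equiv|\xi-x_{c}|\le\varepsilon M_{c}$ for some index $c$. By eq.~(\ref{hyp}), $\xi\ge2\ell$ and $\ell\le\Gamma/5$. The two terms with $i\ne c$ in the last sum add up to at most $\varepsilon M_{\max}/(\Gamma-\ell)\le1/4$. Therefore
\[
\ell\le\frac{4}{3}M_{c}r_{c}\le\frac{4}{15}\,\frac{\Gamma r_{c}}{\varepsilon}.
\]
The quadratic $B$ changes sign between neighboring $x_{i}$, so it has two real zeros $b$. Each obeys $\sum_{i}r_{i}/(b-x_{i})=0$. Thus either $|b-x_{c}|\ge\Gamma$, or
\[
\frac{r_{c}}{|b-x_{c}|}\le\frac{\varepsilon-r_{c}}{\Gamma-|b-x_{c}|}.
\]
In both cases $|b-x_{c}|\ge\Gamma r_{c}/\varepsilon\ge15\ell/4$, and so $|\xi-b|\ge11\ell/4$. The function $\varphi(x)=\ln|P(x)|-\ln x-2\ln|B(x)|$ is then smooth near $\xi$, with
\begin{equation}
\varphi''(\xi)=-\sum_{i}\frac{1}{(\xi-x_{i})^{2}}+\frac{1}{\xi^{2}}+\sum_{b}\frac{2}{(\xi-b)^{2}}\le\frac{1}{\ell^{2}}\Big(-1+\frac{1}{4}+\frac{64}{121}\Big)<0.\label{concave}
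\end{equation}
Also $P(\xi)F(\xi)=-\xi B(\xi)^{2}<0$. In a small ball around $(\xi,y)$ in $\mathbb{R}^{4}$, the inequality $Q\ge0$ is therefore equivalent to
\[
h(x,y)\equiv\varphi(x)+\sum_{i}\ln|x-y_{i}|\le0.
\]
By eq.~(\ref{concave}), $h$ is jointly concave in this ball. At the center $h=0$ and $\partial_{x}h=0$, since $\xi$ is a zero of the non-negative polynomial $Q$.

Suppose that $A$ has a non-real root. Then $Q$ has at most two distinct real zeros $\xi$. Choose a vector $n\ne0$ in $\mathbb{R}^{3}$ orthogonal to $\nabla_{y}h(\xi,y)$ at each of them. A concave function lies below its tangent plane, so $h(x,y+tn)\le0$ for $x$ near $\xi$ and small $t$ of either sign. (This step is the usual one for reverse convex constraints \cite{reverse}.) Outside these neighborhoods $Q/(1+x^{2})^{3}$ has a positive lower bound, and it changes uniformly by $O(t)$. Hence eq.~(\ref{criterion}) holds for both $y+tn$ and $y-tn$. Both points are reachable by Result 1, which contradicts the extremality of $y$.

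So $A$ has real coefficients, and by eq.~(\ref{phases}) $z_{i}=\eta_{i}r_{i}$ with $\eta_{i}=\pm1$. It follows that every linear function of $y$ has the same maximum over all phases as over the eight choices of signs. By continuity this remains true when some $r_{i}$ vanish.

For real $z_{i}$, multiplying the fields with $\eta_{i}=-1$ by the imaginary unit turns $N$ into the real symmetric matrix
\begin{equation}
L=\mathrm{diag}(\eta_{i}M_{i})+pp^{T},\qquad p_{i}=\sqrt{r_{i}}.
\end{equation}
Its eigenvalues satisfy $\eta_{i}M_{i}\le\sigma_{i}\le\eta_{i}M_{i}+\varepsilon$, so $M'_{i}=\eta_{i}\sigma_{i}$. A state with $r_{i}=0$ is unshifted. The other eigenvalues solve the standard secular equation \cite{golub}
\begin{equation}
\sum_{i}\frac{r_{i}}{\sigma-\eta_{i}M_{i}}=1.\label{secular}
\end{equation}

\noindent\textbf{Result 2.} \emph{Under eq.~(\ref{hyp}), and at fixed weights, the reachable set of $(y_{1},y_{2},y_{3})$ has the same convex hull as the eight points $z_{i}=\pm r_{i}$. In particular, for any mixing and either mass ordering, the exact extremes of $\Delta'_{21}$, $\Delta'_{31}$ and $\Delta'_{32}$ follow from the eight cubic equations (\ref{secular}).}

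\paragraph{The window for all five phases.}

Suppose first that one weight vanishes. Call the other two states $a$ and $b$, with $g=M_{b}-M_{a}>0$ and $S=M_{a}+M_{b}$. For $(\eta_{a},\eta_{b})=(\mp,\pm)$, the trace of the $2\times2$ block of $L$ gives $M'_{b}-M'_{a}=g\pm\varepsilon$. Its discriminant gives $(M'_{a}+M'_{b})^{2}=[S\pm(r_{b}-r_{a})]^{2}+4r_{a}r_{b}$. Thus
\begin{equation}
\Delta'_{ba}=(g\pm\varepsilon)\sqrt{S^{2}\pm2S(r_{b}-r_{a})+\varepsilon^{2}}.\label{two}
\end{equation}
The square root lies between $S-\varepsilon$ and $S+\varepsilon$. So shifts of both signs are reached with
\begin{equation}
|\Delta'_{ba}-\Delta_{ba}|\ge2\varepsilon M_{a}-\varepsilon^{2}.\label{inner}
\end{equation}
The $f_{\alpha}$ can be chosen to make $r_{i}$ vanish exactly when $|U_{ei}|$, $|U_{\mu i}|$ and $|U_{\tau i}|$ obey the triangle inequalities.

We now take $g=M_{2}-M_{1}>0$ and $S=M_{1}+M_{2}$, and allow all three weights to be nonzero. In addition to eq.~(\ref{hyp}) we assume
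\begin{equation}
|M_{3}-M_{2}|\ge4g,\qquad M_{1}\ge25\varepsilon.\label{hyp2}
\end{equation}
The first condition holds for the measured splittings at every mass scale. At the Planck scale the second holds for $M_{1}\ge1.9\times10^{-4}$ eV.

By Result 2 it is enough to bound $\Delta'_{21}=\sigma_{2}^{2}-\sigma_{1}^{2}$ for real $z_{i}$. Let $e_{k}$ be the unit eigenvectors of $L$ and put $q_{k}=(e_{k}\cdot p)^{2}$, so that $\sum_{k}q_{k}=\varepsilon$. We have $\partial\sigma_{k}/\partial p_{l}=2(e_{k})_{l}(e_{k}\cdot p)$ and $(\sigma_{k}-\eta_{l}M_{l})(e_{k})_{l}=p_{l}(e_{k}\cdot p)$. Together with the trace of $L$, these give
\[
T_{kl}\equiv\frac{\partial\sigma_{k}}{\partial r_{l}}=\frac{q_{k}}{\sigma_{k}-\eta_{l}M_{l}}\quad(k\ne l),\qquad\sum_{k}T_{kl}=1.
\]
For $k\ne l$ the denominator exceeds $\varepsilon$ in modulus, so $1-T_{31}-T_{13}\ge q_{2}/\varepsilon$.

Hold $r_{2}$ fixed and vary $r_{1}$, with $r_{3}=\varepsilon-r_{1}-r_{2}$. This is only a comparison of matrices, and the intermediate weights need not be physical. Eliminating $T_{11}$, we find
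\begin{align}
-\frac{\eta_{1}}{2}\frac{d\Delta'_{21}}{dr_{1}}&=M'_{1}(1-T_{31}-T_{13})-q_{2}\Big(\eta_{1}+\frac{M'_{1}+M_{1}}{\sigma_{2}-\eta_{1}M_{1}}\Big)+\eta_{1}\sigma_{2}T_{23}\nonumber\\
&\ge q_{2}\Big[\frac{M'_{1}}{\varepsilon}-1-\frac{M'_{1}+M_{1}}{g}-\frac{M'_{2}}{|M'_{2}-M_{3}|}\Big].\label{mono}
\end{align}
Here we used that $\sigma_{2}-\eta_{1}M_{1}$ is negative for $\eta_{2}=-1$ and at least $g$ for $\eta_{2}=+1$. Put $m=M'_{1}/\varepsilon\ge24$. Since $\varepsilon\le0.4g$,
\[
\frac{M'_{1}+M_{1}}{g}\le0.8m+0.4,\qquad\frac{M'_{2}}{|M'_{2}-M_{3}|}\le\frac{M'_{1}+1.4g}{3.6g}\le\frac{m}{9}+0.4.
\]
The bracket in eq.~(\ref{mono}) is therefore at least $4m/45-1.8>0$. So $\Delta'_{21}$, which is continuous at $z_{1}=0$, is a non-increasing function of $z_{1}=\eta_{1}r_{1}$ on $|z_{1}|\le\varepsilon-r_{2}$. It lies between its values at the two ends of this interval, where $r_{3}=0$.

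At the end with $\eta_{1}=-1$, the choice $\eta_{2}=+1$ gives eq.~(\ref{two}) with the upper signs. The choice $\eta_{2}=-1$ has $M'_{1}+M'_{2}=S-\varepsilon$. By eq.~(\ref{mirsky}) it gives at most $(g+\varepsilon)(S-\varepsilon)$, which is no larger. At the end with $\eta_{1}=+1$, the choice $\eta_{2}=-1$ gives eq.~(\ref{two}) with the lower signs. The choice $\eta_{2}=+1$ gives at least $(g-\varepsilon)(S+\varepsilon)$, which is no smaller. Finally, $r_{2}\le\mu(\sum_{\alpha}|U_{\alpha2}|)^{2}$ for all phases. At the two ends we thus have $r_{2}-r_{1}=2r_{2}-\varepsilon\le\kappa\varepsilon$, where
\begin{equation}
\kappa=\tfrac{2}{3}\big(|U_{e2}|+|U_{\mu2}|+|U_{\tau2}|\big)^{2}-1.
\end{equation}

For $\theta_{13}=0$ and $\theta_{23}=45^{\circ}$, the phases $(f_{1},f_{2},f_{3})=(0,0,180^{\circ})$ give $r_{3}=0$ and $r_{2}=\mu(\sin\theta_{12}+\sqrt{2}\cos\theta_{12})^{2}$, so that $r_{2}-r_{1}=\kappa\varepsilon$. The choices $(a_{1},a_{2})=(90^{\circ},0)$ and $(0,90^{\circ})$ then realize the two signs in eq.~(\ref{two}). The space of phases is connected, so all intermediate values occur as well.

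\medskip
\noindent\textbf{Result 3.} \emph{Under eqs.~(\ref{hyp}) and (\ref{hyp2}), for any mixing, either ordering and all five phases, $\Delta_{-}\le\Delta'_{21}\le\Delta_{+}$, where}
\begin{equation}
\Delta_{\pm}=(M_{2}-M_{1}\pm3\mu)\sqrt{(M_{1}+M_{2})^{2}\pm6\kappa\mu(M_{1}+M_{2})+9\mu^{2}}.\label{window}
\end{equation}
\emph{For $\theta_{13}=0$, $\theta_{23}=45^{\circ}$ and any $\theta_{12}$, the range of $\Delta'_{21}$ is exactly this interval, with $\kappa=(\cos2\theta_{12}+2\sqrt{2}\sin2\theta_{12})/3$.}
\medskip

Bimaximal mixing has $\kappa=2\sqrt{2}/3$. Tri-bimaximal mixing has $\kappa=1$ and $\Delta_{\pm}=(M_{2}\pm3\mu)^{2}-M_{1}^{2}$. These two values belong to the exactly solvable case of \cite{dgr}, in which only $M_{2}$ moves.

\paragraph{Degenerate spectra.}

We now drop eqs.~(\ref{hyp}) and (\ref{hyp2}), and let $\mu=v^{2}/M_{X}$ for an arbitrary scale $M_{X}$. A lowered scale was used to generate the solar mass in a supersymmetric model in \cite{dkp}. We ask when an observed splitting can be absent from $\mathbf{M}$.

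If $M_{1}=M_{2}$, eq.~(\ref{mirsky}) requires $\varepsilon\ge M'_{2}-M'_{1}$. For the converse, apply Result 1 with the physical masses and mixing as input. The third column of $U'$ obeys the triangle inequalities when $|\cos\theta'_{23}-\sin\theta'_{23}|\le\tan\theta'_{13}\le1$. This holds throughout the $3\sigma$ ranges of \cite{nufit}. We may therefore make the third weight vanish. Then $B=\varepsilon(x-b)(x-y_{3})$ with $y_{1}\le b\le y_{2}$. For the trial GUT scale spectrum $(b,b,y_{3})$,
\[
Q=(x-b)^{2}(x-y_{3})^{2}\big[(x-y_{1})(x-y_{2})+\varepsilon^{2}x\big].
\]
The last factor has discriminant $[(M'_{2}-M'_{1})^{2}-\varepsilon^{2}][(M'_{2}+M'_{1})^{2}-\varepsilon^{2}]$. Hence $Q\ge0$ whenever $M'_{2}-M'_{1}\le\varepsilon\le M'_{2}+M'_{1}$.

For the atmospheric splitting, consider the two dimensional space of flavor vectors $\chi$ with $\sum_{\alpha}\chi_{\alpha}=0$. On it $\mathbf{M}\chi=\mathbf{M}'\chi$ for every $\mu$. This space contains a unit vector orthogonal to the third column of $U'$, and for that vector $y_{1}\le|\mathbf{M}'\chi|^{2}\le y_{2}$. It also contains a unit vector whose squared overlap with that column is
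\[
1-\tfrac{1}{3}\Big|\sum_{\alpha}U'_{\alpha3}\Big|^{2}\ge1-\tfrac{1}{3}(\sin\theta'_{13}+\sqrt{2}\cos\theta'_{13})^{2}\equiv\gamma.
\]
For this second vector $|\mathbf{M}'\chi|^{2}\ge y_{1}+\gamma\Delta'_{31}$ in normal ordering, and $|\mathbf{M}'\chi|^{2}\le y_{2}-\gamma|\Delta'_{32}|$ in inverted ordering. For both vectors $|\mathbf{M}\chi|^{2}$ lies between $M_{\min}^{2}$ and $M_{\max}^{2}$. Taking the difference gives the second statement below.

\medskip
\noindent\textbf{Result 4.} \emph{For the measured mixing, the least strength that can generate the whole solar splitting from $M_{1}=M_{2}$ is exactly}
\begin{equation}
\mu_{c}=\frac{\Delta'_{21}}{3(M'_{1}+M'_{2})}.\label{threshold}
\end{equation}
\emph{For every strength and all phases, the GUT scale spectrum obeys}
\begin{equation}
M_{\max}^{2}-M_{\min}^{2}\ge\tfrac{1}{3}(\cos\theta'_{13}-\sqrt{2}\sin\theta'_{13})^{2}\max_{i,j}|\Delta'_{ij}|-\Delta'_{21}.\label{nogo}
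\end{equation}

\section{Numerical Results}

All numbers in this section are direct evaluations of the formulas above. Except where $M_{X}$ is varied, $\varepsilon=7.5\times10^{-6}$ eV.

The table of \cite{source} uses a common mass of 2 eV with $\theta_{12}=34^{\circ}$, $\theta_{23}=45^{\circ}$ and $\theta_{13}=0$. The splittings in that paper are $\Delta_{21}=8\times10^{-5}\,\mathrm{eV}^{2}$ and $\Delta_{31}=2\times10^{-3}\,\mathrm{eV}^{2}$. Here $\varepsilon/g\simeq0.375$, so the accuracy of first order theory cannot be taken for granted. Eqs.~(\ref{hyp}) and (\ref{hyp2}) hold, and Result 3 gives the exact range
\begin{equation}
5.0\times10^{-5}\ \mathrm{eV}^{2}\le\Delta'_{21}\le11.0\times10^{-5}\ \mathrm{eV}^{2}.
\end{equation}
This is about three times as wide as the range $(6.9-9.0)\times10^{-5}\,\mathrm{eV}^{2}$ tabulated in \cite{source}. The enlargement comes from the charged lepton phases. The choice $f_{\alpha}=0$ made there gives $r_{1}+r_{2}=\mu$, whereas $f_{3}=180^{\circ}$ gives $3\mu$. Eq.~(\ref{window}) shows in addition that no correction enhanced by powers of $\varepsilon/g$ survives at the ends of the range.

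For the same inputs the second column of $U$ obeys the triangle inequalities. The bounds (\ref{mirsky}) and (\ref{inner}) on the largest shift of $\Delta_{31}$ then agree to three digits, and the range is
\begin{equation}
1.970\times10^{-3}\ \mathrm{eV}^{2}\le\Delta'_{31}\le2.030\times10^{-3}\ \mathrm{eV}^{2}.
\end{equation}
So $\Delta_{31}$ can move as far as $\Delta_{21}$ in absolute terms. The entries $2.1\times10^{-3}\,\mathrm{eV}^{2}$ in the table of \cite{source} lie outside this range.

A mass of 2 eV is now excluded by the KATRIN limit of $0.45$ eV \cite{katrin}. For present data we take the physical parameters as input, using the NuFIT 7.0 best fits (variant ATM-IC23) \cite{nufit}. For normal ordering (NO) they are
\[
\sin^{2}\theta_{12}=0.3039,\quad\sin^{2}\theta_{23}=0.480,\quad\sin^{2}\theta_{13}=0.02240,\quad\delta=207^{\circ},
\]
with $\Delta_{21}=7.451\times10^{-5}\,\mathrm{eV}^{2}$ and $\Delta_{31}=2.514\times10^{-3}\,\mathrm{eV}^{2}$. These give $\kappa=0.981$. The best fit for inverted ordering (IO) gives $\kappa=0.988$. Table 1 lists the largest possible differences between the measured splittings and those of $\mathbf{M}$.

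\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Ordering&Lightest mass&$|\Delta'_{21}-\Delta_{21}|$&$|\Delta'_{31}-\Delta_{31}|$&$v^{2}/\mu_{c}$\\
&(eV)&$(\mathrm{eV}^{2})$&$(\mathrm{eV}^{2})$&(GeV)\\
\hline\hline
NO&$0.001$&$1.3\times10^{-7}$&$7.5\times10^{-7}$&$1.2\times10^{16}$\\
\hline
NO&$0.01$&$2.0\times10^{-7}$&$7.7\times10^{-7}$&$2.8\times10^{16}$\\
\hline
NO&$0.05$&$7.6\times10^{-7}$&$1.1\times10^{-6}$&$1.2\times10^{17}$\\
\hline
NO&$0.45$&$6.8\times10^{-6}$&$6.8\times10^{-6}$&$1.1\times10^{18}$\\
\hline
IO&$0.001$&$7.5\times10^{-7}$&$7.4\times10^{-7}$&$1.2\times10^{17}$\\
\hline
\end{tabular}
\caption{Upper bounds, valid for all phases, on the Planck scale shifts of $\Delta_{21}$ from eq.~(\ref{window}) and of $\Delta_{31}$ from eq.~(\ref{mirsky}). The last column is the highest scale $M_{X}$ at which the operator can generate the whole solar splitting.}
\end{table}

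The bounds on $\Delta_{21}$ are almost attained. Choose the $f_{\alpha}$ so that the three $U_{\alpha2}$ have the same phase. Then $r_{2}=(1+\kappa)\varepsilon/2>0.990\,\varepsilon$. Take $\eta_{1}=-\eta_{2}$, so that the first two masses move in opposite directions. Every row of the table has $g\ge11\varepsilon$, and eq.~(\ref{secular}) gives
\[
|M'_{2}-M_{2}|\ge\frac{r_{2}}{1+(\varepsilon-r_{2})/(g-\varepsilon)}>0.989\,\varepsilon.
\]
More than $98\%$ of the bound is therefore reached in each direction.

The present $1\sigma$ error on the solar splitting is $7\times10^{-7}\,\mathrm{eV}^{2}$ \cite{nufit}. The Planck scale shift can reach this size for inverted ordering, and for normal ordering with a lightest mass of about $0.05$ eV or more. If the $\Lambda$CDM limit of $0.064$ eV on the sum of the masses \cite{desi} is imposed, the shift is below $1.5\times10^{-7}\,\mathrm{eV}^{2}$ for all phases.

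By eq.~(\ref{threshold}), generating the whole solar splitting at $M_{pl}$ would need a common mass of about 5 eV. Eq.~(\ref{nogo}) requires $M_{\max}^{2}-M_{\min}^{2}\ge4.3\times10^{-4}\,\mathrm{eV}^{2}$ at any scale $M_{X}$. At least one sixth of the atmospheric splitting must therefore be present in $\mathbf{M}$.

\section{Conclusions}

We have studied the flavor blind gravitational correction to a GUT scale neutrino mass matrix without expanding in its strength. The reachable spectra are exactly those satisfying eq.~(\ref{criterion}), and the phases that produce them follow from eq.~(\ref{phases}). Under eq.~(\ref{hyp}), the extremes of all mass square differences at fixed weights are given by eight cubic equations.

For the solar splitting this leads to the window (\ref{window}). It is the exact range when $\theta_{13}=0$ and $\theta_{23}=45^{\circ}$, which includes bimaximal mixing. For a common mass of 2 eV it replaces the earlier estimate by $\Delta_{21}\pm3.0\times10^{-5}\,\mathrm{eV}^{2}$. For general mixing we have not found the optimum over the last two phases in closed form. At the measured best fit, however, the window is optimal to within $2\%$.

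The Planck scale term can change $\Delta_{21}$ by about $9\%$ at the KATRIN limit, and by at most $0.2\%$ under the cosmological limit. It can generate the whole solar splitting only if its scale is lowered to about $10^{18}$ GeV or less. At no scale can it produce the observed spectrum and mixing from three degenerate masses.

These conclusions assume that $\lambda$ is democratic in the flavor basis. The numbers take its coefficient to be one at low energy, although that coefficient is uncertain by a factor of order one \cite{vnb}. One loop running below the seesaw scale multiplies the mass matrix on both sides by the same diagonal matrix \cite{dgr}. The gravitational term then keeps rank one, so Results 1 and 2 also apply to the evolved matrices with rescaled weights.

\end{document}
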